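\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\holim}{holim}

\title{The Segal conjecture for smash powers of unbounded spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a form of the Segal conjecture for the smash power $B^{\wedge G}$
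of an arbitrary spectrum $B$, where $G$ is a finite $p$-group: the
$H\F_p$-nilpotent completion of its fixed points is equivalent to the
homotopy fixed points of its nilpotent completion. For bounded below $B$
this is the known $p$-adic statement. The main step shows that Singer's
$\Ext$-equivalence refines to a pro-isomorphism, with no boundedness or
finiteness hypothesis. For odd $p$ we also show that
$\epsilon_B\colon B\to(B^{\wedge p})^{tC_p}$ is not an equivalence when
$B=\bigvee_{n\ge0}\Sigma^{-n}H\F_p$. Hence nilpotent completion can be replaced
neither by $p$-completion nor by Bousfield localization, even for
$H\F_p$-modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and write $H=H\F_p$. For a finite group $G$ and a spectrum
$B$, the smash power $B^{\wedge G}$ is a genuine $G$-spectrum. Our subject is
the canonical map
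\[
\Gamma\colon (B^{\wedge G})^G\longto (B^{\wedge G})^{hG}\,.
\]
Lun{\o}e--Nielsen and Rognes \cite[5.13]{LNR} showed that $\Gamma$ is a
$p$-adic equivalence when $G=C_p$ and $B$ is bounded below with mod~$p$
homology of finite type. Equivalently, so is the map
$\epsilon_B\colon B\to(B^{\wedge p})^{tC_p}$ to their topological Singer
construction. Nikolaus \cite{N2} has recently proved that $\Gamma$ is a
$p$-adic equivalence for all finite $p$-groups and all bounded below $B$.

The remaining hypothesis cannot simply be deleted. The Brown--Comenetz dual
$I$ of the $p$-local sphere satisfies $I\wedge I\simeq *$, see \cite{HP}, so
$(I^{\wedge p})^{tC_p}$ is contractible although $I/p$ is not.

\subsection{The Segal conjecture for arbitrary spectra}
Our aim is a statement that holds for every $B$. Let $Y^\wedge_H$ denote the
$H$-nilpotent completion of a spectrum $Y$, that is, the homotopy limit of its
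mod~$p$ Adams tower. We prove in Theorem~\ref{thm_main} that
\[
\bigl((B^{\wedge G})^G\bigr)^\wedge_H\longto
\bigl((B^{\wedge G})^\wedge_H\bigr)^{hG}
\]
is an equivalence for \emph{every} finite $p$-group $G$ and \emph{every}
spectrum $B$. Corollary~\ref{cor_finite} covers all finite groups. Nilpotent
completion agrees with $p$-completion on bounded below spectra
\cite[6.6]{Bo}, so this contains the results quoted above.

The algebraic reason is Theorem~\ref{thm_proiso}. The spectrum
$(B^{\wedge p})^{tC_p}$ is the homotopy limit of a tower of shifted extended
powers $T^k(B)=\Sigma^{1+k}D_{C_p}(\Sigma^{-k}B)$, and we show that
\[
\Ext^{s,t}_{\A_*}(\F_p,H_*B)\longto
\bigl\{\Ext^{s,t}_{\A_*}(\F_p,H_*T^k(B))\bigr\}_k
\]
is a pro-isomorphism for all $s$, $t$ and $B$. When $B$ is bounded below and of
finite type these groups are finite, and the claim amounts to the
$\Ext$-isomorphism of Gunawardena and Miller \cite[1.2, 1.3]{AGM}. In general it
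says that the tower converges at a rate independent of $B$.

It follows that $\epsilon_B$ has a retraction whenever $B$ is nilpotent complete
(Corollary~\ref{cor_split}). It also follows that the root invariant of a class
in $\pi_n(S)$ of Adams filtration $s$ lies in a stem below $pn+C$, where $C$
depends only on $p$ and $s$ (Corollary~\ref{cor_root}).

\subsection{Unbounded Eilenberg--Mac\,Lane spectra}
The spectrum $I$ is $H$-acyclic. One might therefore expect that $\epsilon_B$
remains an equivalence when $B$ is an $H$-module, or that Bousfield
localization at $H$ could take the place of nilpotent completion. In
Theorem~\ref{thm_fail} we show that both expectations are false at each odd
prime. The counterexample is
\[
B=\bigvee_{n\ge0}\Sigma^{-n}H\simeq F(BC_{p+},H)\,.
\]
That proof uses the exterior generators of the dual Steenrod algebra, and we do
not know whether $\epsilon_B$ is an equivalence for this $B$ when $p=2$.
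All our other results hold at every prime.

\subsection{Outline of the paper}
In \S\ref{sec_towers} we introduce the towers that measure the failure of the
Segal conjecture, and reduce their study to the case of $H$-modules.

In \S\ref{sec_singer} we compare the cobar complex of the Singer construction on
$\A_*$ with one for the additive group, keeping track of filtrations. This
gives the pro-isomorphism. In \S\ref{sec_segal} we pass from $C_p$ to general
groups and prove the main theorem.

In \S\ref{sec_em} we construct the counterexample, using the explicit estimates
of \S\ref{sec_singer}.

\subsection{Notation}
We write $H_*$ for mod~$p$ homology and $\A_*$ for the dual Steenrod algebra,
with Milnor generators $\xi_n$ and $\tau_n$. We abbreviate
$\Ext_C(\F_p,M)$ to $\Ext_C(M)$, and omit $C$ when it is $\A_*$. Polynomial and
exterior algebras are denoted $P(-)$ and $E(-)$. The $G$-spectrum
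$B^{\wedge G}$ is the derived Hill--Hopkins--Ravenel norm of $B$, and
$D_G(B)=(B^{\wedge G})_{hG}$.

A tower $\{Y^k\}_k$ has \emph{transition maps} $Y^{k+1}\to Y^k$. An inverse
system is \emph{pro-zero} if each term receives the zero map from some later
term. A map of systems of groups or comodules is a \emph{pro-isomorphism} if
its kernel and cokernel are pro-zero.

\subsection{History of the Segal conjecture for smash powers}
The case $B=S$ is the classical Segal conjecture. It is due to Lin and
Gunawardena for $C_p$, to Adams, Gunawardena and Miller \cite{AGM} for
elementary abelian groups, and to Carlsson \cite{Ca} in general. For $G=C_p$,
finite $B$ were treated by Jones and Wegmann \cite{JW}, and the finite type
hypothesis of \cite{LNR} was removed by Nikolaus and Scholze
\cite[III.1.7]{NS}. Under that hypothesis, cyclic $p$-groups were handled in
\cite{BBLR} and all $p$-groups by Bergsaker and Rognes \cite{BR}. Nikolaus
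\cite{N2} deduces the bounded below case from \cite{BR}, and reports other
proofs by Subramanian and by Yang.

We also take \cite{BR} as input. It tells us that certain limits vanish, and
our task is to show that they are attained uniformly. The induction over
subgroups and the use of nilpotent Euler classes are Carlsson's, and the
comparison with wreath products follows \cite{AGM}, \cite{PW} and \cite{BR}.

The calculation in \S\ref{sec_singer} has several relatives. Describing the
Singer construction by inverting $\xi_1$ goes back to \cite{AGM}. The cohomology
of the additive group occurs in Hahn and Wilson's proof of Lin's theorem
\cite{HW}, and for $p=2$ our answer resembles the Borel Adams spectral sequence
of Hu and Kriz \cite{HK} for Real bordism. Our cosimplicial ring $Z^\bullet$ is
the one that Nikolaus \cite{N1} obtains by descent along
$H^{\wedge p}\to \mathrm{THH}(\F_p)$. What we add is the filtered comparison of
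Proposition~\ref{prop_compare}.

The classes $\nu_j$ of \S\ref{sec_em} are modeled on the $2$-primary norms of
Milnor generators studied by Meier, Shi and Zeng \cite{MSZ}. A different
spectrum that is $H$-local without being nilpotent complete was found earlier by
Burklund \cite{Bu}.

\section{Towers of spectra}\label{sec_towers}

Infinite wedges do not commute with homotopy limits. We therefore work with
towers throughout, and pass to limits only at the end.

\subsection{Completed homotopy groups}
Let $S_r=\Tot_r(H^{\wedge\bullet+1})$, so that
$Y^\wedge_H=\holim_r S_r\wedge Y$. If $\bar H$ is the fiber of $S\to H$, then
$S_r$ is the cofiber of $\bar H^{\wedge r+1}\to S$. It has a finite filtration
with quotients $H\wedge\bar H^{\wedge i}$.

\begin{dfn}
For a tower of spectra $Y=\{Y^k\}_k$, let $\hat\pi_d(Y)$ be the pro-abelian
group $\{\pi_d(S_r\wedge Y^k)\}_{r,k}$. We call $Y$ \emph{negligible} if each
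$\hat\pi_d(Y)$ is pro-zero, and \emph{tame} if each $\hat\pi_d(Y)$ is isomorphic
to a constant pro-group.
\end{dfn}

If $Y$ is negligible then $\holim_k(Y^k)^\wedge_H\simeq *$, by the Milnor
sequence. A cofiber sequence of towers gives a long exact sequence of
pro-groups, and the constant pro-groups are closed under kernels, cokernels and
extensions. Hence both classes of towers are closed under extensions and
finite homotopy limits.

\begin{lemma}\label{lem_edge}
Suppose that $\{\Ext^{s,t}(H_*Y^k)\}_k$ is pro-zero for each $s>0$ and each $t$.
Then $\hat\pi_d(Y)\cong\{\Ext^{0,d}(H_*Y^k)\}_k$.
\end{lemma}

\begin{proof}
Fix $r\ge2$. The spectral sequence of $\Tot_r(H^{\wedge\bullet+1}\wedge Y^k)$ has
$E_2^{s,t}=\Ext^{s,t}(H_*Y^k)$ for $s<r$, and vanishes for $s>r$. Consider its edge
homomorphism $\pi_d(S_r\wedge Y^k)\to\Ext^{0,d}(H_*Y^k)$. The differentials
$d_2,\dots,d_r$ on the zero line factor through subquotients of
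$\Ext^2,\dots,\Ext^r$, by comparison with $\Tot_{r+1}$. Hence the cokernels are
pro-zero in $k$. The kernels are pro-isomorphic in $k$ to the subgroups of
filtration $r$, and these map to zero in $\pi_d(S_{r-1}\wedge Y^k)$.
\end{proof}

\subsection{Fixed points and extended powers}
Let $W$ be the reduced real regular representation of a finite group $G$, and
let $a\colon S^0\to S^W$ be the inclusion.

\begin{dfn}
For $k\in\Z$ let
\[
F_G^k(B)=(S^{-kW}\wedge B^{\wedge G})^G
\qquad\text{and}\qquad
D_G^k(B)=(S^{-kW}\wedge B^{\wedge G})_{hG}\,.
\]
The map $a$ makes these into towers $F_G^*(B)$ and $D_G^*(B)$.
\end{dfn}

Since $(S^1)^{\wedge G}=S^{1+W}$, we have $D_G^k(B)\simeq\Sigma^kD_G(\Sigma^{-k}B)$ and
\begin{equation}\label{eq_shift}
F_G^k(\Sigma^qB)\simeq\Sigma^qF_G^{k-q}(B)\,,\qquad
D_G^k(\Sigma^qB)\simeq\Sigma^qD_G^{k-q}(B)\,.
\end{equation}

\begin{lemma}\label{lem_wedge}
The tower $F_G^*(\bigvee_iB_i)$ is the wedge of $\bigvee_iF_G^*(B_i)$ and a tower
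with null transition maps. The same holds for $D_G^*$.
\end{lemma}

\begin{proof}
Expand the smash power as a wedge indexed by the functions from $G$ to the
indexing set. The constant functions contribute the $B_i^{\wedge G}$. The others
contribute $G$-spectra induced from proper subgroups $K$. For these $W^K\ne0$,
so $a$ is $K$-equivariantly null.
\end{proof}

\begin{lemma}\label{lem_isotropy}
The tower $F_G^*(B)$ has a natural finite filtration with quotients
\[
(S^{-kW^K}\wedge B^{\wedge K\backslash G})_{hN(K)/K}\,,
\]
one for each conjugacy class of subgroups $K$. If $K$ is normal the quotient is
$D^*_{G/K}(B)$. Otherwise its transition maps are null.
\end{lemma}

\begin{proof}
This is the isotropy separation filtration, combined with the equivalence
$\Phi^K(B^{\wedge G})\simeq B^{\wedge K\backslash G}$ of spectra with
$N(K)/K$-action \cite[2.1]{BR}. If $N(K)\ne G$, then $W^K$ contains a nonzero
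vector fixed by $N(K)/K$.
\end{proof}

\begin{prop}\label{prop_reduce}
If $F_G^*(B)$ is negligible for all $H$-modules $B$, then it is negligible for all
spectra $B$.
\end{prop}

\begin{proof}
Let $B^\bullet=H^{\wedge\bullet+1}\wedge B$, and let $C^{k,n}$ be the fiber of
$F_G^k(B)\to\Tot_nF_G^k(B^\bullet)$. The coaugmented cosimplicial $H$-module
$H\wedge B\to H\wedge B^\bullet$ is split. After smashing with $H$, each quotient in
Lemma~\ref{lem_isotropy} becomes a functor of the $H$-module $H\wedge B$. Functors
preserve splittings, and the $\Tot$-tower of a split cosimplicial spectrum is
pro-constant \cite[\S3]{Ma}. Hence $\{H\wedge C^{k,n}\}_n$ is a pro-zero tower of
spectra, and so is $\{S_r\wedge C^{k,n}\}_n$ for each $r$.

Given $r$ and $k$, we can therefore choose $n$ so that
\[
\pi_d(S_r\wedge F_G^k(B))\longto\pi_d(S_r\wedge\Tot_nF_G^k(B^\bullet))
\]
is injective. For this $n$ the tower $\Tot_nF_G^*(B^\bullet)$ is a finite
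homotopy limit of negligible towers. So the right hand group receives the zero
map from some later stage $(r',k')$, and then so does the left hand group.
\end{proof}

\section{The truncated Singer construction}\label{sec_singer}

In this section $G=C_p$, and we drop it from the notation. We first describe the
homological Singer construction on $\A_*$ as a filtered comodule algebra. We then
estimate the $\Ext$-groups of its truncations.

\subsection{Truncations}
Let $T^k(B)=\Sigma D^k(B)$. The norm--restriction diagram gives natural
cofiber sequences
\begin{equation}\label{eq_cofiber}
F^k(B)\longto B\overset{\epsilon}\longto T^k(B)\,,
\end{equation}
and the homotopy limit of the maps $\epsilon$ is
$\epsilon_B\colon B\to(B^{\wedge p})^{tC_p}$. In the notation of
\cite[5.7]{LNR}, $T^k(B)$ is $(B^{\wedge p})^{tC_p}[1-(p-1)k]$.

\begin{dfn}
Let $R^k(B)=\im\bigl(H_*T^{k+1}(B)\to H_*T^k(B)\bigr)$.
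\end{dfn}

The towers of comodules $\{R^k(B)\}$ and $\{H_*T^k(B)\}$ are pro-isomorphic. As a
graded vector space, $R^k(B)$ is a functor of the $H$-module $H\wedge B$, and it
preserves sums by the proof of Lemma~\ref{lem_wedge}. Hence $R^k$ takes cofiber
sequences that are short exact in homology to short exact sequences.

\subsection{The Singer construction on $\A_*$}
Let $L=\pi_*(H\wedge H^{\wedge p})^{tC_p}$. We need the following facts from
\cite[4.15--4.17, 5.9, 5.12, 5.14]{LNR}. The ring $L$ is a complete
$\A_*$-comodule algebra, isomorphic as a comodule to the Singer construction
$R_+(\A_*)$, and $\epsilon_H$ induces Singer's homomorphism
$\epsilon_*\colon\A_*\to L$, which is an algebra map. The Tate filtration of $L$ is
complete and multiplicative, with
\[
\gr L=\widehat H^{-*}(C_p;\F_p)\otimes\F_p\{b^{\otimes p}\}\,,
\]
where $b$ runs through a basis of $\A_*$. An element with leading term
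$\lambda\otimes b^{\otimes p}$ will be said to have \emph{order} $|\lambda|$, the
homological degree of $\lambda$. Then $R^k(H)=L/L^k$, where $L^k$ consists of the
elements of order at most $-(p-1)k$.

Put $c=1$ for $p=2$ and $c=2$ for $p$ odd. Then $\widehat H^{-*}(C_p;\F_p)$ is
$P(z^{\pm1})$ or $E(u)\otimes P(z^{\pm1})$, respectively, with $|z|=c$ and
$|u|=-1$. We view $z$ in $L$ through the unit map. Let $f_n=\epsilon_*(\xi_n)$ and
$g_n=\epsilon_*(\tau_n)$. Form the series $\xi(w)=\sum_{n\ge0}\xi_nw^{p^n}$, and
likewise $\tau(w)$, $f(w)$ and $g(w)$. For $p=2$, omit $\tau$ and $g$ throughout.

\begin{lemma}\label{lem_L}
\begin{enumerate}
\item[(a)] For $n\ge1$ the class $f_n$ has order $c(p-1)$ and $g_n$ has order
$p-1$, while $g_0$ has order~$1$. Moreover,
$\gr L=P(z^{\pm1})\otimes P(f_n\mid n\ge2)\otimes E(g_n\mid n\ge0)$.
\item[(b)] With $\xi$ and $\tau$ placed in the left hand tensor factor, the coaction is
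\[
f\mapsto f\circ\xi\,,\qquad g\mapsto\tau+g\circ\xi\,,\qquad
z^{-1}\mapsto\xi^{-1}(z^{-1})\,,
\]
where $\xi^{-1}$ is the composition inverse.
\item[(c)] $f(z^{-1})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas for $\epsilon_*$ in \cite[\S3.2.1]{LNR} involve the dual operations
$P^r_*$ and $(\beta P^r)_*$, or $Sq^r_*$ for $p=2$. Apart from the identity, the only
one that is nonzero on $\xi_n$ or $\tau_n$ for $n\ge1$ is $P_*^{p^{n-1}}$, which lowers
the index by one. On $\tau_0$ it is $\beta_*$. Thus $f_n$ and $g_n$ each have two
terms. By \cite[5.14]{LNR} the leading terms of $f_n$, $g_n$ and $g_0$ are, up to units,
\[
z^{p-1}\otimes\xi_{n-1}^{\otimes p}\,,\qquad
z^{(p-1)/2}\otimes\tau_{n-1}^{\otimes p}\,,\qquad uz\otimes1\,.
\]
This proves (a). The first two formulas in (b) are Milnor's coproduct formulas,
and the third is the usual coaction on $z^{-1}\in H^c(BC_p;\F_p)$. The series
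$f(z^{-1})$ converges by (a) and is primitive by (b). Every primitive of $L$ comes
from $\A_*$ by \cite[3.8]{LNR}, and this one has negative degree.
\end{proof}

Let $L_\ev$ be the closed subalgebra generated by $z^{\pm1}$ and the $f_n$ with
$n\ge2$. It contains $f_1$ by (c), so it is a complete comodule algebra over
$\PP_*=P(\xi_n\mid n\ge1)$.

\subsection{Comparison with the additive group}\label{subsec_additive}
Let $O=P(y)$, with $y$ primitive of degree $c$. For $m\le m'\le\infty$ let
$\Lambda[m,m']$ be the $O$-comodule with basis the $z^i$ for $m\le i\le m'$, and coaction
$z^i\mapsto\sum_{e\ge0}\binom ie y^e\otimes z^{i-e}$. Exponents below $m$ are
discarded. Put $\Lambda_m=\Lambda[m+1,\infty]$.

We shall compare two filtered cosimplicial rings. The first is the completed
cobar complex
\[
\Omega^s=\lim_k\ \A_*^{\otimes s}\otimes L/L^k\,.
\]
Give $\A_*^{\otimes s}$ order zero. For $v\in\Z$, let $F_v\Omega$ consist in
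internal degree $n$ of the elements of order at most $cv-(p-1)n$. Then
\begin{equation}\label{eq_weight}
\Ext^{s,n}(R^{n+l}(H))=H^{s,n}(\Omega/F_v\Omega)
\qquad\text{for } v=-(p-1)l/c\,.
\end{equation}
Let $\Omega_\ev\subset\Omega$ be the subcomplex formed from $\PP_*$ and $L_\ev$.

The second is $Z^\bullet$, where $Z^s$ is the degreewise completion of
$P(z_0^{\pm1},\dots,z_s^{\pm1})$ at the ideal generated by the
$y_i=z_i-z_{i-1}$. Here $|z_i|=c$, and the cosimplicial operators act on the
indices of the $z_i$. A homogeneous element is a possibly infinite sum of monomials
$z_0^my_1^{e_1}\cdots y_s^{e_s}$. We give this monomial the \emph{weight}
\[
pm+\alpha(e_1)+\dots+\alpha(e_s)\,,
\]
where $\alpha(e)$ is the sum of the base $p$ digits of $e$. Let $F_vZ$ consist of the
sums of monomials of weight at most $v$. This filtration is multiplicative because
$\alpha$ is subadditive. It is cosimplicial because $p$-th powers are additive and
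$y_i/z_0$ has negative weight. Let $Z_{\le m}$ be the subcomplex in which the
exponent of $z_0$ is at most $m$. Then $Z/Z_{\le m}$ is the cobar complex of the
$O$-comodule $\Lambda_m$, and $F_vZ\subset Z_{\le\lfloor v/p\rfloor}$.

\begin{lemma}\label{lem_rho}
There is a filtration preserving map of cosimplicial rings $\rho\colon\Omega\to Z$
that in cosimplicial degree zero sends $z$ to $z_0$, and kills the $g_n$ and the $f_n$
with $n\ge2$. For each $v$ it induces a quasi-isomorphism
$\Omega_\ev/F_v\Omega_\ev\to Z/F_vZ$.
\end{lemma}

\begin{proof}
Let $\phi_z(w)=w-z^{p-1}w^p$. For $z'=z+y$, the coefficients $\gamma_n$ of $w^{p^n}$ in
$\gamma=\phi_z^{-1}\circ\phi_{z'}$ satisfy $\gamma_1=z^{p-1}-(z')^{p-1}$ and
$\gamma_{n+1}=z^{p-1}\gamma_n^p$ for $n\ge1$. Hence
\begin{equation}\label{eq_gamma}
\gamma_{n+1}=z^{(p-1)p^n-1}y^{p^n}\cdot(1+\text{a multiple of }y/z)\,.
\end{equation}
This has weight $(p-1)(p^{n+1}-1)$, which is also the filtration of $\xi_{n+1}$ in
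$\Omega$. The element $\gamma(1/z')$ is a root of $\phi_z$ and is congruent to $1/z$
modulo $y$, so it equals $1/z$.

Number the tensor factors $\A_*$ of $\Omega^s$ starting next to $L$. Define $\rho$ on
$L$ as stated, and on the $i$-th factor by $\tau\mapsto0$ and
$\xi\mapsto\phi_{z_{i-1}}^{-1}\circ\phi_{z_i}$. By Lemma~\ref{lem_L}(a) and
\eqref{eq_gamma} this gives a filtration preserving ring map. By
Lemma~\ref{lem_L}(c) it sends $f$ to $\phi_{z_0}$. By Lemma~\ref{lem_L}(b) it then sends the
$i$-fold coactions of $f$, $g$ and $z$ to $\phi_{z_i}$, $0$ and $z_i$. It follows that
$\rho$ is cosimplicial.

The filtrations of the two quotient complexes are finite in each bidegree, so it
remains to treat $\gr\Omega_\ev\to\gr Z$. In $\gr L_\ev$ the class $z$ is primitive,
$f_1=-z^{p-1}$, and $f_n$ has coaction $\sum_{i\ge1}\xi_{n-i}^{p^i}\otimes f_i$. Thus
$f_{n+1}/f_1\mapsto\xi_n^p$ defines a comodule isomorphism
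\[
\gr L_\ev\cong P(z^{\pm1})\otimes(\PP_*\mathbin{\square}_{\bar\PP_*}\F_p)\,,
\qquad \bar\PP_*=\PP_*/(\xi_n^p\mid n\ge1)\,.
\]
On the other side, $\gr Z$ is $P(z^{\pm1})$ tensored with the cobar complex of
$\gr O$, the truncated polynomial algebra of height $p$ on the primitive classes
$y^{p^n}$. By \eqref{eq_gamma}, $\gr\rho$ is the change-of-rings quasi-isomorphism
to $P(z^{\pm1})$ tensored with the cobar complex of $\bar\PP_*$, followed by the
isomorphism $\xi_{n+1}\mapsto z^{(p-1)p^n-1}y^{p^n}$.
\end{proof}

The essential feature of the next result is that $N_s$ does not depend on $n$.

\begin{prop}\label{prop_compare}
Let $N_s=(s+1)(s+1+p)$ and $m(l)=\lfloor-(p-1)l/(pc)\rfloor$. For all $s$ and $n$,
the kernel and cokernel of the map
\[
\rho_*\colon\Ext^{s,n}(R^{n+l}(H))\longto\Ext_O^{s,n}(\Lambda_{m(l)})
\]
of towers indexed by $l\in\Z$ are annihilated by every $N_s$-fold transition map.
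\end{prop}

\begin{proof}
We first remove the exterior generators, for $p$ odd. Let $E_*=E(\tau_n\mid n\ge0)$.
By Lemma~\ref{lem_L}, the $E_*$-comodule $R^k(H)$ is the sum, over the monomials
$\mu$ in $z^{\pm1},f_2,f_3,\dots$, of the comodules $\mu\cdot E/E_{\le o}$. Here
$E=E(g_n\mid n\ge0)$ is graded by order, and $o$ is $-(p-1)k$ minus the order of $\mu$.
The groups $\Ext^j_{E_*}(E/E_{\le o})$ are computed by the Koszul complex
\[
P(a_0,a_1,\dots)\otimes E/E_{\le o}\,,\qquad d=\sum_na_n\,\partial/\partial g_n\,.
\]
Give $a_n$ the order of $g_n$, which is at most $p-1$. The complex then splits by
total order. A summand of total order greater than $o+(j+1)(p-1)$ is unaffected by the
truncation in cohomological degrees up to $j+1$. It therefore has no cohomology in
degree $j$, except for the class $1$. The remaining summands map to zero under $j+1$
transition maps.

Thus $j+1$ transition maps annihilate $\Ext^j_{E_*}(R^k(H))$ for $j>0$, and one
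transition map sends $\Ext^0_{E_*}(R^k(H))$ into the image of $L_\ev$. The
Cartan--Eilenberg spectral sequence
\[
\Ext^i_{\PP_*}\bigl(\Ext^j_{E_*}(R^k(H))\bigr)\Longrightarrow\Ext^{i+j}(R^k(H))
\]
now shows that $(s+1)^2$ transition maps send \eqref{eq_weight} into the image of
the cohomology of the corresponding quotient of $\Omega_\ev$. For $p=2$ this is
trivially true.

By Lemma~\ref{lem_rho}, it remains to show that $p(s+1)$ transition maps annihilate
the kernel and cokernel of $H^s(Z/F_vZ)\to H^s(Z/Z_{\le m})$, where
$m=\lfloor v/p\rfloor$. Let $v'\le v-p(s+1)$ and $m'=\lfloor v'/p\rfloor$. The map
$Z_{\le m'}/F_{v'}Z\to Z_{\le m}/F_vZ$ factors through
\[
Z_{\le m'}/(Z_{\le m'}\cap F_vZ)\,.
\]
The associated graded of this complex is the sum over $i\le m'$ of $z^i$ times the
part of the cobar complex of $\gr O$ of weight greater than $v-pi$. Here
$v-pi\ge p(s+1)$. The cohomology of $\gr O$ is generated by classes of degree $1$ and
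weight $1$, and classes of degree $2$ and weight $p$. Hence the displayed complex has no
cohomology in degrees up to $s+1$. Each transition map raises $v$ by at least one, so
the long exact sequence in cohomology gives the claim.
\end{proof}

\subsection{The pro-isomorphism}
As a coalgebra, $O=\bigotimes_{j\ge0}O_j$, where $O_j$ is spanned by the $y^{ep^j}$
with $0\le e<p$. We have $\Lambda[0,p^i-1]\cong O_0\otimes\dots\otimes O_{i-1}$, so the
K\"unneth theorem gives
\begin{equation}\label{eq_kunneth}
\Ext_O(\Lambda[0,p^i-1])\cong\bigotimes_{j\ge i}\Ext_{O_j}(\F_p)\,.
\end{equation}

\begin{lemma}\label{lem_additive}
The inclusion of $z^0$ induces a pro-isomorphism
$\F_p\to\{\Ext_O^{*,*}(\Lambda_m)\}_{m\to-\infty}$ of bigraded vector spaces.
\end{lemma}

\begin{proof}
For $m<-1$ we have $\Lambda_m=\Lambda[0,\infty]\oplus\Lambda[m+1,-1]$, and the first
summand is isomorphic to $O$. Multiplication by $z^{p^j}$ identifies
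$\Lambda[-p^j,-1]$ with a shift of $\Lambda[0,p^j-1]$. The projection
$\Lambda[-p^{j+1},-1]\to\Lambda[-p^j,-1]$ then becomes the identity of
$O_0\otimes\dots\otimes O_{j-1}$, tensored with the projection of $O_j$ onto its top
class. The latter induces zero on $\Ext_{O_j}(O_j)=\F_p\{1\}$. By the K\"unneth
theorem, the projection induces zero on $\Ext_O$.
\end{proof}

\begin{thm}\label{thm_proiso}
For every spectrum $B$ and all $s$ and $t$, the map
\[
\epsilon_*\colon\Ext^{s,t}(H_*B)\longto\{\Ext^{s,t}(H_*T^k(B))\}_k
\]
is a pro-isomorphism.
\end{thm}

\begin{proof}
We may replace $H_*T^k(B)$ by $R^k(B)$. By \eqref{eq_shift}, which is compatible
with $\epsilon$,
\[
\Ext^{s,t}(R^k(\Sigma^qH))=\Ext^{s,n}(R^{n+l}(H))
\qquad\text{with } n=t-q,\ l=k-t\,.
\]
Proposition~\ref{prop_compare} and Lemma~\ref{lem_additive} thus give for each $k$
a $k'$, \emph{independent of $q$}, such that the transition map from $k'$ to $k$
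annihilates the kernel and cokernel of $\epsilon_*$ for $B=\Sigma^qH$. Every $H$-module
is a wedge of such spectra, and $R^k$ and $\Ext^{s,t}$ preserve sums. This proves
the theorem for $H$-modules.

For general $B$, the cofiber sequence $B\to H\wedge B\to B'$ gives short exact sequences
under $H_*$ and under $R^k$. We get a map of long exact sequences of pro-groups,
which is an isomorphism at the terms for $H\wedge B$. Suppose the theorem holds for all
spectra in degrees below $s$. The five lemma shows that $\epsilon_*$ is a monomorphism
in degree $s$ for all spectra. Applying this to $B'$, it then shows that $\epsilon_*$ is
an isomorphism in degree $s$ for $B$.
\end{proof}

\section{The Segal conjecture for arbitrary spectra}\label{sec_segal}

We now return to general groups. For an $H$-module $B$ we first show that $F^*_G(B)$
is tame. Its completed homotopy groups are then determined by their limits, which can
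be studied one wedge summand at a time.

\subsection{Towers of extended powers}
Let $V=(C_p)^r$ act on itself by translation. It lies in the Sylow subgroup
$\Pi=C_p\wr\dots\wr C_p$ of the permutations of $V$, and the representation $W$ of $V$
extends to $\Pi$. Let $e\in H^*(B\Pi;\F_p)$ be its Euler class, and let
$U=N_\Pi(V)/V$. We use two known facts about mod~$p$ cohomology.
\begin{enumerate}
\item[(i)] Restriction is an isomorphism $H^*(B\Pi)[e^{-1}]\to H^*(BV)[e^{-1}]^U$.
See \cite[1.4]{AGM} and \cite[\S4]{BR}.
\item[(ii)] The $\F_p[U]$-module $H^*(BV)[e^{-1}]$ is projective.
See \cite[2.4, 2.5]{PW} and \cite[\S4]{BR}.
\end{enumerate}

\begin{prop}\label{prop_tame}
If $G$ is a finite $p$-group and $B$ is an $H$-module, then $D_G^*(B)$ is tame.
\end{prop}

\begin{proof}
For trivial $G$ this follows from Lemma~\ref{lem_edge}. In general, the Thom
isomorphism identifies $H\wedge a$ with multiplication by the Euler class of $W$. This
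class restricts to zero on all proper subgroups. If $G$ is not elementary abelian it is
therefore nilpotent \cite{QV}. Then a fixed number of transition maps induce zero in
homology, and $D_G^*(B)$ is negligible by Lemma~\ref{lem_edge}.

Now let $G=V$ have rank $r\ge1$. Consider the towers of comodules
\[
M^k=H_*D_V^k(B)\qquad\text{and}\qquad
\bar M^k=H_*\bigl((S^{-kW}\wedge B^{\wedge V})_{h\Pi}\bigr)\,.
\]
The group $U$ acts on the first. We claim that $H_0(U;M^k)\to\bar M^k$ is a
pro-isomorphism of comodules, and that $H_1(U;M^k)$ is a pro-zero tower of comodules.

These claims depend only on the $H$-module $H\wedge B$, so in checking them we may
replace $B$ by a wedge of spheres. A non-constant function on $V$ has intransitive
stabilizer in $\Pi$. As in Lemma~\ref{lem_wedge}, the corresponding summands have null
transition maps. For each remaining summand, the Thom isomorphism identifies the two
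towers, up to regrading, with $H_*(BV)$ and $H_*(B\Pi)$ under cap product with $e$.
By \cite{Ev}, the ring $H^*(B\Pi)$ is Noetherian and $H^*(BV)$ is finite over it.
So the kernel and cokernel of $H^*(B\Pi)\to H^*(BV)^U$, and the module
$H^1(U;H^*(BV))$, are finitely generated. By (i) and (ii) they are annihilated by a
single power of $e$. Dualizing proves the claims.

Choose a composition series of $\F_p[U]$ and tensor it over $\F_p[U]$ with $M^k$. The
claims show that the pro-comodule $\{M^k\}$ has a finite filtration with all quotients
isomorphic to $\{\bar M^k\}$. The latter is the homology of the diagonal tower in the
$r$-fold system
\[
D^{k_1}_{C_p}(D^{k_2}_{C_p}(\cdots D^{k_r}_{C_p}(B)\cdots))\,.
\]
Apply Theorem~\ref{thm_proiso} to $k_1$, with the other indices fixed, then to $k_2$, and
so on. This gives $\{\Ext^{s,t}(\bar M^k)\}\cong\Ext^{s,t}(\Sigma^{-r}H_*B)$, which
vanishes for $s>0$. Hence $\{\Ext^{s,t}(M^k)\}$ is pro-zero for $s>0$ and pro-constant for
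$s=0$, and Lemma~\ref{lem_edge} applies.
\end{proof}

\subsection{Fixed points and homotopy fixed points}
For a genuine $G$-spectrum $X$, let $\widehat X=\holim_rS_r\wedge X$, formed in genuine
$G$-spectra. Fixed points preserve homotopy limits and colimits, so
$\widehat X^K\simeq(X^K)^\wedge_H$ for each subgroup $K$. For $X=B^{\wedge G}$ we likewise get
\begin{equation}\label{eq_defect}
F(S^{\infty W},\widehat X)^G\simeq\holim_k\,F_G^k(B)^\wedge_H\,.
\end{equation}
Recall that Bergsaker and Rognes \cite[1.1]{BR} prove that $\Gamma$ is a $p$-adic
equivalence when $G$ is a $p$-group and $B$ is bounded below with $H_*B$ of finite type.

\begin{prop}\label{prop_negligible}
The tower $F_G^*(B)$ is negligible for every nontrivial finite $p$-group $G$ and every
spectrum $B$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop_reduce} we may assume that $B=\bigvee_i\Sigma^{q_i}H$. The
tower is tame by Lemma~\ref{lem_isotropy} and Proposition~\ref{prop_tame}, so it
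suffices to show that each $\hat\pi_d$ has limit zero. By Lemma~\ref{lem_wedge} this limit is
\[
\lim_{r,k}\,\bigoplus_i\pi_d(S_r\wedge F_G^k(\Sigma^{q_i}H))
\ \subset\ \prod_i\,\lim_{r,k}\,\pi_d(S_r\wedge F_G^k(\Sigma^{q_i}H))\,.
\]
Let $X=(\Sigma^{q_i}H)^{\wedge G}$. Its fixed point spectra are bounded below, so
$\widehat X$ is its $p$-completion. The theorem of Bergsaker and Rognes, applied to all
subgroups, gives $\widehat X\simeq F(EG_+,\widehat X)$. Since $EG_+\wedge S^{\infty W}$
is $G$-contractible, \eqref{eq_defect} is contractible. By the Milnor sequence, each factor of
the product vanishes.
\end{proof}

\begin{thm}\label{thm_main}
Let $G$ be a finite $p$-group and let $B$ be any spectrum. Then the natural map
\[
\bigl((B^{\wedge G})^G\bigr)^\wedge_H\longto\bigl((B^{\wedge G})^\wedge_H\bigr)^{hG}
\]
is an equivalence.
\end{thm}

\begin{proof}
This is the map $\widehat X^G\to\widehat X^{hG}$ for $X=B^{\wedge G}$. We use induction on
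$|G|$, the trivial group being clear. The restriction of $X$ to a subgroup $K$ is the
$K$-fold smash power of $B^{\wedge[G:K]}$. Hence $\widehat X\to F(EG_+,\widehat X)$ is an
equivalence on the fixed points of all proper subgroups. The unit sphere $S(\infty W)$ is
contractible and has only proper isotropy groups, so
\[
F(S(\infty W)_+,\widehat X)^G\simeq F(S(\infty W)_+\wedge EG_+,\widehat X)^G
\simeq\widehat X^{hG}\,.
\]
The fiber of the map from $\widehat X^G$ to the left hand side is \eqref{eq_defect}. It is
contractible by Proposition~\ref{prop_negligible}.
\end{proof}

For any finite group $G$, let $e_p$ be the idempotent in the $p$-local Burnside ring whose
marks are $1$ at the $p$-subgroups and $0$ at all other subgroups \cite{Dr}.

\begin{cor}\label{cor_finite}
For every finite group $G$ and every spectrum $B$,
\[
e_p\bigl((B^{\wedge G})^G\bigr)^\wedge_H\simeq\bigl((B^{\wedge G})^\wedge_H\bigr)^{hG}\,.
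\]
\end{cor}

\begin{proof}
Let $Y$ be the fiber of $\widehat X\to F(EG_+,\widehat X)$. By the theorem, $Y^K\simeq *$ for
all $p$-subgroups $K$. Since $e_p$ is a linear combination of the classes $[G/K]$ for such
$K$, it acts as zero on $\pi_*Y^G$. Finally, $(1-e_p)\widehat X$ is non-equivariantly
contractible, so $e_p$ acts as the identity on $\widehat X^{hG}$.
\end{proof}

\subsection{The topological Singer $\epsilon$-map}
We record two consequences for $G=C_p$.

\begin{cor}\label{cor_split}
For every spectrum $B$, the map $B^\wedge_H\to\holim_kT^k(B)^\wedge_H$ is an equivalence.
Hence the completion map of $B$ factors naturally as
\[
B\overset{\epsilon_B}\longto(B^{\wedge p})^{tC_p}\longto B^\wedge_H\,.
\]
\end{cor}

\begin{proof}
Combine \eqref{eq_cofiber} with Proposition~\ref{prop_negligible}.
\end{proof}

\begin{cor}\label{cor_root}
For each $s\ge0$ there is an integer $k(s)$ such that, for every spectrum $B$, every class in
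$\pi_0(B)$ of Adams filtration at most $s$ has nonzero image in $\pi_0T^{k(s)}(B)$. In
particular, the root invariant of a class in $\pi_n(S)$ of Adams filtration at most $s$ lies
in a stem less than $pn+(p-1)k(s)$.
\end{cor}

\begin{proof}
Otherwise there are classes $x_k\in\pi_0(B_k)$, for $k\ge0$, that are nonzero in
$\pi_0(S_s\wedge B_k)$ and lift to $\pi_0F^k(B_k)$. For $B=\bigvee_kB_k$, all the maps
$\pi_0F^k(B)\to\pi_0(S_s\wedge F^0(B))$ are then nonzero. This contradicts
Proposition~\ref{prop_negligible}.

For the second claim take $B=S^{-n}$. Then $\Sigma^{n-1}T^k(B)$ is the stunted lens spectrum
with bottom cell in dimension $-(p-1)(n+k)$. The root invariant lies in stem $n+N-1$, where
$N$ is minimal such that the image of the class is nonzero in the stunted lens spectrum with
bottom cell in dimension $-N$.
\end{proof}

\section{Unbounded Eilenberg--Mac\,Lane spectra}\label{sec_em}

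In this section $p$ is odd and $G=C_p$. We show that the uniform convergence of the
$\Ext$-groups is not shared by the homotopy groups. To this end we exhibit nonzero
products that are divisible by arbitrarily high powers of $a$.

Let $X=H^{\wedge p}$, and let $\theta\colon X\to H$ be the multiplication. It is a map of
commutative ring spectra with $C_p$-action, the action on $H$ being trivial. For a spectrum $Y$ with
$C_p$-action write $Y^t=Y^{tC_p}$ and $Y^{[k]}=\Sigma(S^{-kW}\wedge Y)_{hC_p}$. With
$Q^k=(S^{-kW}\wedge X)^{hC_p}$ we have cofiber sequences
\begin{equation}\label{eq_Q}
Q^k\longto X^t\longto X^{[k]}=T^k(H)\,.
\end{equation}
There are products $Q^k\wedge Q^{k'}\to Q^{k+k'}$, compatible with the transition maps $a$ and
with the product on $X^t$. Since $\epsilon_H$ is an equivalence \cite[5.13]{LNR}, we have
$F^k(H)\simeq Q^k$.

\subsection{A family of homotopy classes}
Let $n_j=2p^j-1$ for $j\ge0$.

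\begin{lemma}\label{lem_classes}
There is a class $\tilde\nu_j\in\pi_{n_j+1}X^{[n_j]}$ whose image under $\theta$ in
$\pi_{n_j+1}H^{[n_j]}=\F_p\{z^{p^j}\}$ is nonzero.
\end{lemma}

\begin{proof}
A generator of $C_p$ defines a natural equivariant self-map $\sigma$ of each $Y$. It comes from
a loop of self-equivalences of $BC_p$, so there are compatible natural homotopies $\kappa$ from
$\sigma$ to the identity on $Y_{hC_p}$, $Y^{hC_p}$ and $Y^t$. For $Y=H$ the map $\sigma$ is
itself the identity, and $\kappa$ becomes an $H$-linear map $\partial\colon\Sigma H^t\to H^t$.
We have $\partial(1)=0$, since $\pi_1H^{hC_p}=0$. The map $\partial\colon\pi_1H^t\to\pi_2H^t$
is nonzero, since it is the map $H_0(BC_p)\to H_1(BC_p)$ that takes $1$ to the class of the loop $\sigma$.

Let $x\in\pi_n(H\wedge H)$. Its smash power $S^{n+nW}\to X\wedge X$ lifts $x$ to
$\pi_nF^n(H\wedge H)$. By \eqref{eq_cofiber} and the multiplicativity of $\epsilon$
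\cite[III.3.1]{NS}, the composite
\begin{equation}\label{eq_null}
S^n\overset{x}\longto H\wedge H\longto X^t\wedge X^t\longto(X\wedge X)^t\longto(X\wedge X)^{[n]}
\end{equation}
is null. Compose it with the map to $X^{[n]}$ induced by
$\delta=\mu\circ(1\wedge(\sigma-1))\colon X\wedge X\to X$, where $\mu$ is the product. The result
has two null-homotopies. The first comes from that of \eqref{eq_null}, and the second from
$\kappa$ on the second factor $X^t$. Their difference is a class $\tilde\nu(x)\in\pi_{n+1}X^{[n]}$.

After applying $\theta$ there is a third null-homotopy, because $\sigma=1$ on $H$ makes
$\theta\delta$ equivariantly null. The first and third agree, since they contract the two
factors of the composite $S^n\to(X\wedge X)^{[n]}\to H^{[n]}$. The second and third differ by
$\partial$. Hence $\theta\tilde\nu(x)$ is, up to sign, the image of
\begin{equation}\label{eq_bracket}
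\mu(\varphi\wedge\partial\varphi)(x)\in\pi_{n+1}H^t\,,
\qquad\text{where }\varphi=\theta^t\circ\epsilon_H\colon H\to H^t\,.
\end{equation}

This class can be computed from the Hurewicz image of $x$ in $\A_*\otimes\A_*$. The $H$-linear
extension of $\varphi$ induces the composite $\varphi_*$ of $\epsilon_*$ with the map
$L\to\pi_*H^t$ given by the product $H\wedge X\to H$. That map annihilates the elements whose order is
less than their degree. By Lemma~\ref{lem_L}, $\varphi_*$ therefore sends $\xi(w)$ to $\phi_z(w)$,
and $\tau(w)$ to a unit multiple of $uz\,w$.

Use one and two primes for the two factors of $\A_*\otimes\A_*$. The coefficients of the series
$(\tau''-\tau')\circ(\xi')^{-1}$ are primitive for the diagonal coaction. They are spherical,
since $H\wedge H$ is an $H$-module. Let $x_j\in\pi_{n_j}(H\wedge H)$ be the coefficient of
$w^{p^j}$. Then \eqref{eq_bracket} for $x_j$ is a unit multiple of the coefficient of $w^{p^j}$ in
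\[
z\,\phi_z^{-1}(w)=\sum_{j\ge0}z^{p^j}w^{p^j}\,.
\]
So we can take $\tilde\nu_j=\tilde\nu(x_j)$.
\end{proof}

\begin{dfn}
Let $\nu_j\in\pi_{n_j}Q^{n_j}$ be the boundary of $\tilde\nu_j$ in \eqref{eq_Q}.
\end{dfn}

\subsection{Products}

\begin{lemma}\label{lem_divisible}
Let $i,k\ge1$ and $i'=(p+1)^{(p-1)k}\,i$. Then $\nu_i\nu_{i+1}\cdots\nu_{i'-1}\in\pi_nQ^n$ lies
in the image of $\pi_nQ^{n+k}$, where $n=n_i+\dots+n_{i'-1}$.
\end{lemma}

\begin{proof}
The non-equivariant class underlying $\nu_j$ lies in degree $pn_j=2p^{j+1}-p$ of
$\pi_*X\cong\A_*^{\otimes(p-1)}$. Modulo $2p-2$ this degree is $p$, while the polynomial generators
have degree $0$ and the exterior generators have degree $1$. Since $p<2p-2$, each monomial of this degree
contains at least $p$ exterior generators. For degree reasons these are among the $(p-1)(j+1)$
copies of $\tau_0,\dots,\tau_j$. Hence $\nu_j\cdots\nu_{j'-1}$ is non-equivariantly null as soon as
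$p(j'-j)>(p-1)j'$. This holds for $j'=(p+1)j$ and $j\ge1$.

The given class is thus a product of $(p-1)k$ non-equivariantly null classes. By multiplicativity
of the skeleton filtration, it restricts to zero on the free $C_p$-complex $S(kW)$, which has
dimension $(p-1)k-1$. Now use the cofiber sequence $S(kW)_+\to S^0\to S^{kW}$.
\end{proof}

\begin{prop}\label{prop_nonzero}
If $h\ge1$ and $h(N_h+3)<p^i$, then $\nu_i\nu_{i+1}\cdots\nu_{i+h-1}\ne0$.
\end{prop}

\begin{proof}
Call the product $\nu\in\pi_nQ^n$. Here $n=2b-h$, with $b=p^i+\dots+p^{i+h-1}$. Let $E_r(k)$ be the
spectral sequence of the cosimplicial spectrum
$(H^{\wedge\bullet+1}\wedge S^{-kW}\wedge X)^{hC_p}$. These spectral sequences are multiplicative
as $k$ varies. Let $\Omega(L^k)\subset\Omega$ be the completed cobar complex of $L^k$.

The map $\pi_*(H\wedge S^{-kW}\wedge X)^{hC_p}\to L$ has image $L^k$. Its kernel is a shift of
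$H_*T^k(H)/R^k(H)$, which is annihilated by one transition map. Hence the transition map of
$E_2$-terms factors as
\begin{equation}\label{eq_factor}
E_2^{s,t}(k)\longto H^{s,t}(\Omega(L^k))\longto E_2^{s,t}(k-1)\,.
\end{equation}
The complex $\Omega$ is acyclic in internal degrees $t\ne0$, by Theorem~\ref{thm_proiso} for $B=H$.
In those degrees the middle group is therefore $\Ext^{s-1,t}(R^k(H))$. We shall work in the range
\begin{equation}\label{eq_range}
n+h-p^i<k\le n-h\,.
\end{equation}

\emph{The representing cycle.}
The Hurewicz image of $a\tilde\nu_j$ lies in $R^{n_j-1}(H)$, so it lifts to some $\ell_j\in L$. In even
degrees $\rho$ agrees with the map $L\to\pi_*H^t$ used above. So $\rho(\ell_j)$ is a unit multiple of
$z_0^{p^j}$ by Lemma~\ref{lem_classes}. Apply the fiber sequence of $\Tot\to\Tot_0$ to the
cosimplicial version of \eqref{eq_Q}. The resulting $3\times3$ diagram shows that $a\nu_j$ lifts to
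filtration one, where it is represented by a cocycle mapping to $\pm d\ell_j\in\Omega^1$. Under $\rho$
this becomes a unit multiple of $y_1^{p^j}$.

Consequently $a^h\nu$ is represented by an infinite cycle $\beta\in E_2^{h,n+h}(n-h)$, which $\rho$ sends
to a unit multiple of the product of the classes $[y^{p^j}]$ for $i\le j<i+h$. In the range
\eqref{eq_range} and in internal degree $n+h$, the map $\rho$ takes $\Omega(L^k)$ into $Z_{\le p^i-1}$.
This complex is the direct sum of $Z_{\le-1}$ and the cobar complex of $\Lambda[0,p^i-1]$, and the
product is nonzero in \eqref{eq_kunneth}. Thus $\beta$ has nonzero image in $E_2(k)$ throughout the
range \eqref{eq_range}.

\emph{The possible differentials.}
A differential that hits $\beta$ starts in a bidegree $(s,t)$ with $0\le s\le h-2$ and $t=n+1+s$. Note
that $0<t<2b$. For $k$ in the range \eqref{eq_range}, put $m=m(k-t)$, so that $0\le m\le t-k$. We claim that
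\[
\Ext_O^{s-1,t}(\Lambda_m)\cong\Ext_O^{s,t}(\Lambda[0,m])=0\,.
\]
Indeed, $\Ext_O(\F_p)$ has generators in bidegrees $(1,2p^j)$ and $(2,2p^{j+1})$. If the group were
nonzero, then $t/2-m'$ would be a sum of at most $s$ powers of $p$, for some $0\le m'\le m$. But
$t/2-m'=b-d$, with $0<d\le 2b-k<p^i$. The digit sum of $b-d$ is at least $h$, and $h>s$. This proves the claim.

By Proposition~\ref{prop_compare} and \eqref{eq_factor}, the map
$E_2^{s,t}(k)\to E_2^{s,t}(k-N_h-1)$ is now zero in all these bidegrees. The same then holds on later pages.
So if $r\ge2$ and the image of $\beta$ vanishes in $E_{r+1}(k)$, it already vanishes in $E_r(k-N_h-1)$.

Suppose that $\nu=0$. Then $\beta$ vanishes in $E_{h+1}(n-h)$. After $h-1$ steps, its image vanishes in
$E_2(k)$ for $k=n-h-(h-1)(N_h+1)$. By hypothesis this $k$ is in the range \eqref{eq_range}, which is a
contradiction.
\end{proof}

\subsection{The failure of the uncompleted statement}

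\begin{thm}\label{thm_fail}
Let $p$ be odd and let $B=\bigvee_{n\ge0}\Sigma^{-n}H$. Then
\[
\epsilon_B\colon B\to(B^{\wedge p})^{tC_p}
\qquad\text{and}\qquad
\Gamma\colon(B^{\wedge p})^{C_p}\to(B^{\wedge p})^{hC_p}
\]
are maps between $H$-local, hence $p$-complete, spectra, and neither is an equivalence. The spectrum
$(B^{\wedge p})^{C_p}$ is not $H$-nilpotent complete.
\end{thm}

\begin{proof}
The spectra $B$ and $B^{\wedge p}$ are $H$-modules, and so is $(B^{\wedge p})^{tC_p}$, through the ring map
$\epsilon_H$. Homotopy limits of $H$-local spectra are $H$-local. This applies to $(B^{\wedge p})^{hC_p}$, and
to $(B^{\wedge p})^{C_p}$, since $\Gamma$ is a homotopy pullback of $\epsilon_B$.

By \eqref{eq_cofiber}, both maps have fiber $\holim_kF^k(B)$. Suppose it is contractible. By
Lemma~\ref{lem_wedge} and \eqref{eq_shift}, both $\lim$ and $\lim^1$ of the tower
\[
\Bigl\{\bigoplus_{n\ge0}\pi_nQ^{n+k}\Bigr\}_k
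\]
then vanish. Its terms are countable, so it satisfies the Mittag-Leffler condition \cite{Gr}, and it is
therefore pro-zero. Hence there is a $k\ge1$ such that $\pi_nQ^{n+k}\to\pi_nQ^n$ is zero for all $n\ge0$.

Let $h=((p+1)^{(p-1)k}-1)\,i$. Then $h(N_h+3)$ is a polynomial in $i$, so it is less than $p^i$ for large $i$.
The product $\nu_i\cdots\nu_{i+h-1}\in\pi_nQ^n$ is then nonzero by Proposition~\ref{prop_nonzero}, and it comes
from $\pi_nQ^{n+k}$ by Lemma~\ref{lem_divisible}. This is a contradiction.

Finally, $B^{\wedge p}$ is nilpotent complete, so Theorem~\ref{thm_main} identifies $\Gamma$ with the nilpotent
completion map of $(B^{\wedge p})^{C_p}$.
\end{proof}

\end{document}
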